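\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\KS}{\mathit{C}}
\DeclareMathOperator{\KP}{\mathit{K}}
\newcommand{\KM}{\mathit{C}_{\max}}
\newcommand{\logg}{\log^{(2)}}

\begin{document}

\title[Complexity of complexity for prescribed complexity]
{Complexity of complexity for strings of prescribed Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauwens and Shen (2014), sharpening a theorem of G\'acs (1974), proved that for every $n$ some $n$-bit string $x$ satisfies $\KS(\KS(x)|x)\ge\log n-O(1)$. We show that both $\KS(x)$ and $\KS(\KS(x)|x)$ can be prescribed: for all $n$ and $l$, and for all but $O(2^l)$ integers $k$ between $\KS(n)$ and $n$, there is an $n$-bit string $x$ with
$$\KS(x)=k+O(1)\quad\text{and}\quad \KS(\KS(x)|x)=l+O(1).$$
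The number of exceptions is optimal up to a constant factor. We also prove a version for prefix complexity.

\smallskip
We then locate the exceptions. Let $\KM(k|n)$ be the minimal length of a program that, given $n$, enumerates a set with maximum $k$. Such a string $x$ exists if $l\le\KM(k|n)-\logg n-O(1)$, and does not exist if $l\ge \KM(k|n)+O(1)$. (Here $\logg n=\log\log n$.) The term $\logg n$ is optimal.

\smallskip
Finally, for the length-conditional complexity $\KS(x|n)$ we replace $\logg n$ by $\log l$, and show that this term is optimal too.
\end{abstract}

\maketitle

\section*{Introduction}

The plain Kolmogorov complexity $\KS(x)$ of a string $x$ cannot be computed from $x$, and the \emph{complexity of complexity} $\KS(\KS(x)|x)$ measures how much advice is needed. For $n$-bit strings it is at most $\log n+O(1)$. G\'acs~\cite{Gacs74} found strings of every length for which it is at least $\log n-\logg n-O(1)$, and Kalinina~\cite{Kalinina} reproved this using Muchnik's game technique~\cite{Games}. Bauwens and Shen~\cite{BS} obtained the tight bound $\log n-O(1)$, for plain and for prefix complexity. As they note, this bound also follows from the work of Beigel et al.~\cite{Beigel} on enumerations of $\KS$. Applications can be found in~\cite{BS,Relating}, and upper bounds in terms of sophistication in~\cite{Soph}.

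What can the complexity of such a string be? Chaitin and Solovay conjectured that it can be large (see~\cite[Conjecture 3.14.6]{DH}). This was confirmed in~\cite{BS}, where one gets $\KS(x)\ge\alpha n-O(1)$ for any fixed $\alpha<1$. However, the winning strategy in~\cite{BS} yields only one value of $\KS(x)$, and the opponent selects it from an interval of length $\Theta(n)$. We ask which values occur. Call a triple $(n,k,l)$ of natural numbers \emph{$c$-realizable} if some string $x$ of length $n$ satisfies
$$|\KS(x)-k|\le c\quad\text{and}\quad|\KS(\KS(x)|x)-l|\le c.$$
Up to $O(1)$, the complexities of $n$-bit strings lie between $\KS(n)$ and $n$, so this is the relevant range for $k$.

In Section~\ref{sec:main} we prove that, for some constant $c$ and for all $n$ and $l$, \emph{all but $O(2^l)$ values of $k$ in this range give a $c$-realizable triple}. The bound $O(2^l)$ cannot be improved. In particular, the maximal complexity of complexity $\log n-O(1)$ is attained for $99\%$ of all values of $\KS(x)$. We use the board of~\cite{Kalinina,BS} with a new strategy, which wins in almost all rows at the same time.

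\smallskip
In Section~\ref{sec:exceptions} we ask which $k$ are exceptional. Obviously $l$ cannot exceed $\KS(k|n)+O(1)$, but this is far from being the only obstacle. The relevant quantity is the max-complexity $\KM(k|n)$ of Ferbus-Zanda and Grigorieff~\cite{FG}, the length of a shortest program that approximates $k$ from below. (For a related prefix notion see~\cite{BFNP}.) We show that, for $k\le n$,
\begin{itemize}
\item no $l\ge\KM(k|n)+O(1)$ is realizable;
\item every $l\le\KM(k|n)-\logg n-O(1)$ is realizable;
\item the term $\logg n$ cannot be decreased by an unbounded amount.
\end{itemize}

The example for the last item exploits the noncomputability of $\KS(n)$, so one may hope that $\KM(k|n)$ is the exact threshold when $\KS(x)$ is replaced by $\KS(x|n)$. In Section~\ref{sec:conditional} we refute this and find the optimal error term, which is $\log l$. Thus the order of the number of exceptions, and the worst-case accuracy of their description by $\KM$, are both determined. We do not have a formula that gives the threshold with $O(1)$ precision for every individual pair $(n,k)$.

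\smallskip
Logarithms are binary, and $\KP$ denotes prefix complexity. We use the following standard facts (see~\cite{DH,GacsNotes,SUV}).
\begin{itemize}
\item Fewer than $2^k$ strings have complexity less than $k$. Conversely, if a set of size $O(2^k)$ can be enumerated given $k$, its elements satisfy $\KS(x)\le k+O(1)$. Both statements hold with a condition.
\item Coding theorem: if $\mu\ge0$ is lower semicomputable and $\sum_x\mu(x|y)\le O(1)$ for all $y$, then $\KP(x|y)\le-\log\mu(x|y)+O(1)$.
\item Chaitin's counting theorem: at most $2^{i-\KP(n)+O(1)}$ strings of length $n$ satisfy $\KP(x)\le i$.
\item Levin's formula~\cite{Levin}: $\KS(x)=\KP(x|\KS(x))+O(1)$.
\end{itemize}
We also use without mention that changing an integer by $O(1)$, in the argument or in the condition, changes complexities by $O(1)$.

\section{Almost all values of complexity are possible}\label{sec:main}

\begin{theorem}\label{th:main}
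There is a constant $c$ such that for all $n$ and $l$, and for all but at most $c2^l$ integers $k$ with $\KS(n)\le k\le n$, there exists a string $x$ of length $n$ with
$$|\KS(x)-k|\le c\quad\text{and}\quad|\KS(\KS(x)|x)-l|\le c.$$
\end{theorem}

For $l=\lfloor\log n\rfloor-d$ with a large constant $d$ there are at most $c2^{-d}n$ exceptions, so this statement contains~\cite[Theorem~1]{BS}. We describe a game, give a strategy for it, and then translate the result into complexities.

\subsection{The game}

The board has finitely many columns, and rows numbered $0,\dots,T$ from bottom to top. The cell in column $x$ and row $k$ is denoted by $(x,k)$. An integer $b\ge1$ is fixed. At the start the board is empty and all rows are \emph{closed}.

In one move Black may put a black token in a cell, \emph{blacken} a cell, or \emph{open} a row. His only restriction is that each column has fewer than $b$ blackened cells. At the start, and after each move of Black, White may put any number of white tokens in open rows. A cell holds at most one token of each color, and no move is ever undone. Hence every play has a final position.

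A white token is a \emph{bottom token} if there is no token of either color strictly below it in its column. It is \emph{alive} if it is a bottom token and its cell is not blackened. White wants a living token in nearly every open row, while keeping the number of bottom tokens small.

\begin{lemma}\label{lem:game}
White has a strategy, computable from the parameters of the game, that guarantees the following.
\begin{enumerate}
\item Each column contains at most $b$ white tokens.
\item At every moment, each row contains at most $b$ bottom tokens.
\item If some column has no tokens in the final position, then in this position fewer than $b$ open rows have no living token.
\end{enumerate}
\end{lemma}

\subsection{White's strategy}

The $j$-th white token placed in a column has \emph{rank} $j$. A column is \emph{ready for row $k$} if all its tokens, of both colors, are strictly above row $k$, and all its white tokens are in blackened cells. In particular, a column without tokens is ready for every row. White follows one rule.

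\begin{quote}
Put a token in $(x,k)$ if row $k$ is open and has no living token, column $x$ is ready for row $k$, and the rank of the new token would exceed the ranks of all bottom tokens in row $k$.
\end{quote}

She applies the rule to one cell at a time, always taking the first eligible cell in some fixed order, until no cell is eligible. The idea is that a column of high rank is valuable, since Black has spent much of his allowance there. (G\'acs' original proof also sorts strings by the number of short programs they admit; see~\cite[Section~3.3]{GacsNotes}.)

\begin{proof}[Proof of Lemma~\ref{lem:game}]
(1) When a token of rank $j$ is placed, its column has at least $j-1$ blackened cells. Hence $j\le b$.

(2) A token that stops being a bottom token never becomes one again. So if a row contains two bottom tokens, the older one was a bottom token when the newer one was placed. By the rule their ranks differ, and there are only $b$ ranks.

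(3) In the final position no cell is eligible. Call an open row \emph{bad} if it has no living token. Every bad row $k$ contains a bottom token, since otherwise White could play in this row in a column without tokens. Let $\rho(k)$ be the maximal rank of a bottom token in row $k$, and let $x$ be the column of such a token.

This token is the last white token of column $x$, because later ones would be lower. Its cell is blackened, because the row is bad. The cells of the earlier white tokens were blackened before it was placed. Thus $x$ has exactly $\rho(k)$ white tokens, all in blackened cells, and no token below row $k$. It follows that $1\le\rho(k)<b$ and that $x$ is ready for every row $k'<k$.

If $k'<k$ is also bad, a token in $(x,k')$ would get rank $\rho(k)+1$. This cell is not eligible, so $\rho(k')\ge\rho(k)+1$. Hence $\rho$ is injective on bad rows, and there are fewer than $b$ of them.
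\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

If $n<16$ or $2^l>n$, there are at most $16\cdot2^l$ values of $k$, and there is nothing to prove. For every other pair $(n,l)$ we play a game $G_{n,l}$ with $b=2^l$ and $T=n-l-3$. Its columns are the $2^{n-l-1}$ strings of length $n$ that start with $1^l0$. Note that a column determines its game. White uses Lemma~\ref{lem:game}. Black runs all programs in parallel and
\begin{itemize}
\item puts a token in $(x,i)$ when he finds a program of length $i$ for $x$;
\item blackens $(x,i)$ when he discovers that $\KS(i|x)<l$;
\item opens row $k$ when he discovers that $\KS(n)+2l\le k$.
\end{itemize}
He blackens fewer than $2^l$ cells in each column, as required. The play is computable given $n$ and $l$.

\smallskip
\emph{Almost every row has a living token.} Fewer than $2^{T+1}=2^{n-l-2}$ columns get a black token. Every other column that has a token contains a bottom token. The number of these columns is at most $n2^l$, and $n2^l\le2^{n-l-2}$ because $2^{2l+2}n\le4n^3\le2^n$. So some column has no tokens, and Lemma~\ref{lem:game}(3) applies. Among the integers $k$ with $\KS(n)\le k\le n$, at most $2l$ are too small to be opened, at most $l+3$ exceed $T$, and fewer than $2^l$ are bad rows. For all other $k$, the final position has a living token in row $k$.

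\smallskip
\emph{A white token in $(x,k)$ implies $\KS(x)\le k+O(1)$.} We count the tokens in all games together. Row $i$ of $G_{n,l}$ is opened only if $\KS(n)\le i-2l$. So the total number of bottom tokens in row $i$, over all final positions, is less than
$$\sum_{l\ge0}2^{i-2l+1}\cdot2^l=2^{i+2}.$$
If a column has a white token in row $k$, then some row $i\le k$ of this column contains a black token or a bottom token. Hence the number of such columns is less than
$$2^{k+1}+\sum_{i\le k}2^{i+2}<2^{k+4}.$$
They can be enumerated given $k$, which proves the claim.

\smallskip
Now let a token in $(x,k)$ be alive in the final position of $G_{n,l}$. There is no black token below it, so $\KS(x)\ge k$, and therefore $\KS(x)=k+O(1)$. The cell is not blackened, so $\KS(k|x)\ge l$. On the other hand, given $x$ we know $n$ and $l$ and can simulate the play. To find $k$ we need only the rank of the token, which takes exactly $l$ bits. Hence
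$$l\le\KS(k|x)\le\KP(k|x)+O(1)\le l+O(1),$$
and $\KS(\KS(x)|x)=l+O(1)$. This proves Theorem~\ref{th:main}.\qed

\medskip
\textbf{Remark}: The number of exceptions is optimal. If $|x|=n$ and $\KS(x)=k+O(1)$ with $k\le n$, then $\KS(\KS(x)|x)\le\log(n-k+1)+O(1)$. So, whatever constant precision we choose, the largest $2^{l-O(1)}$ values of $k$ are exceptions (or all values, if there are fewer).

\medskip
\textbf{Remark}: Given $n$ and $l$, the list of exceptions is computable with an oracle for the halting problem. Its elements therefore satisfy $\KS^{\mathbf{0}'}(k|n)\le l+O(1)$. In other words, for $\KS(n)\le k\le n$, every $l\le\KS^{\mathbf{0}'}(k|n)-O(1)$ is realizable.

\subsection{Version for prefix complexity}

The prefix complexities of $n$-bit strings range from $\KP(n)$ to $n+\KP(n)$, up to $O(1)$. The lower bound holds in this entire range.

\begin{theorem}\label{th:prefix}
There is a constant $c$ such that for all $n$ and $l$, and for all but at most $c2^l$ integers $k$ with $\KP(n)\le k\le n+\KP(n)$, there exists a string $x$ of length $n$ with
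$$|\KP(x)-k|\le c\quad\text{and}\quad\KS(\KP(x)|x)\ge l-c.$$
If $k\le n$, we can also require $\KP(\KP(x)|x)\le l+c$.
\end{theorem}

\begin{proof}
Again assume $n\ge16$ and $2^l\le n$. We play two families of games, each game on its own board. In all of them Black places tokens according to prefix-free programs, and blackens $(x,i)$ when he discovers that $\KS(i|x)<l$.

The first family consists of the games $G_{n,l}$, where row $k$ is now opened when Black discovers that $\KP(n)+2l\le k$. As before, all but $O(2^l)$ integers $k$ with $\KP(n)\le k\le n$ have a living token in row $k$, and every white token $(x,k)$ of these games satisfies $\KP(k|x)\le l+O(1)$.

For the second family, use the counting theorem to fix $a\ge3$ such that, for all $n$ and $i$, fewer than $2^{i-\KP(n)+a-2}$ strings of length $n$ satisfy $\KP(x)\le i$. For each $m$, the game $G_{n,l,m}$ has the same columns and the same $b$ as $G_{n,l}$, and $T=n+m-l-a$. (It is omitted if $T<0$.) Black opens all rows $k\ge m+2l$ when he discovers that $\KP(n)\le m$, and opens no other rows. So at most $n$ rows are open. For $m=\KP(n)$, fewer than $2^{n-l-2}$ columns get a black token, and at most $n2^l\le 2^{n-l-2}$ columns have a bottom token. By Lemma~\ref{lem:game}(3), all but $O(2^l)$ integers $k$ with $\KP(n)\le k\le n+\KP(n)$ have a living token in row $k$ of this game.

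A living token in $(x,k)$ implies $\KP(x)\ge k$ and $\KS(k|x)\ge l$. It remains to show that $\KP(x)\le k+O(1)$ whenever $(x,k)$ gets a white token in some game. The set of these pairs is enumerable. Give $(x,k)$ the weight $2^{-k}$. By the coding theorem, it suffices to show that the total weight of the set is finite.

The pairs with $\KP(x)\le k$ weigh at most $2\sum_x2^{-\KP(x)}\le2$. Every other pair in the set lies at or above a bottom token in the final position of some game. All cells at or above a given cell weigh at most twice as much as that cell. Finally, if all open rows of a game are at least $m+2l$, its bottom tokens weigh at most
$$2^l\sum_{k\ge m+2l}2^{-k}=2^{1-m-l}.$$
Here $m=\KP(n)$ for $G_{n,l}$, and only the games $G_{n,l,m}$ with $m\ge\KP(n)$ contain white tokens. The sum over $l$, $m$ and $n$ is $O\bigl(\sum_n2^{-\KP(n)}\bigr)=O(1)$.
\end{proof}

\section{Which values are exceptional}\label{sec:exceptions}

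A \emph{pointer} is a program that, on input $n$, enumerates a set of natural numbers. Its \emph{current value} is the largest number enumerated so far, so this value never decreases. It \emph{points to} $k$ if $k$ is the maximum of the whole set. For an optimal programming language, let $\KM(k|n)$ be the minimal length of a pointer that points to $k$ on input $n$ (see~\cite{FG}). Clearly $\KM(k|n)\le\KS(k|n)+O(1)$.

\begin{theorem}\label{th:max}\leavevmode
\begin{enumerate}
\item[(a)] For every $c$ there is $c'$ such that $\KS(\KS(x)|x)\le\KM(k|n)+c'$ for all $n$, $k$ and all $n$-bit strings $x$ with $|\KS(x)-k|\le c$.
\item[(b)] There is $c$ such that $(n,k,l)$ is $c$-realizable whenever $n\ge2$, $k\le n$, and
$$l\le\KM(k|n)-\logg n-c.$$
\item[(c)] For every $c$ there are $c'$ and infinitely many pairs $(n,k)$ with $\KS(n)\le k\le n$ such that
$$\KM(k|n)\ge\logg n-c',$$
while $\KS(\KS(x)|x)\le c'$ for all $n$-bit strings $x$ with $|\KS(x)-k|\le c$.
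\end{enumerate}
\end{theorem}

Part (c) says that the term $\logg n$ in (b) is optimal. Part (a) is attained up to $O(1)$ for most $k$, by Theorem~\ref{th:main}.

\subsection{The upper bound}

Given $x$ and a pointer to $k$, wait until the pointer has some current value $k'$ and a program for $x$ of length at most $k'+c$ has been found. This eventually happens. At that moment $k-2c\le\KS(x)-c\le k'\le k$, so $O(1)$ more bits determine $\KS(x)$. This proves (a).\qed

\medskip
\textbf{Remark}: Even an incompressible $k$ can be exceptional. For large $n$, let $k$ be the least integer such that $k\ge n/2$ and $\KS(k|n)\ge\log n-3$. Then $k\le n$, and $k$ can be approximated from below, so $\KM(k|n)=O(1)$. Hence all $n$-bit strings of complexity $k+O(1)$ have $\KS(\KS(x)|x)=O(1)$.

\subsection{The lower bound}\label{ss:lower}

The bad rows of Section~\ref{sec:main} can move up and down during the play, so they need not have short pointers. To prove (b), we make White keep a stock of columns so large that Black cannot destroy it.

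Fix $n\ge2$ and $l$ with $2^l\le n$. Let $b=2^l$ and $D=3\lceil\log n\rceil$. For every rank $j=1,\dots,b$ and every row $k$ with $D\le k\le n$ there is a \emph{worker} $W(j,k)$ with an input queue. All workers run in parallel. The worker $W(j,k)$ repeats the following.

\begin{quote}
Take the next string $x$ from the queue, as soon as there is one, and \emph{mark} it with $k$. Run all programs until $\KS(x)<k$ or $\KS(k|x)<l$ is discovered. In the first case discard $x$, and in the second case \emph{output} $x$. After $2^{k-D}$ outputs, \emph{retire}.
\end{quote}

The outputs of each worker are numbered $1,2,\dots$. If the worker has rank $j$, its outputs with numbers in $[2^{i+1},2^{i+2})$ go to the queue of $W(j+1,i)$, provided that this worker exists. Other outputs are dropped. The $2^{n-l-1}$ strings of length $n$ that start with $1^l0$ are numbered lexicographically from $1$ and distributed by the same rule among the workers of rank $1$.

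A worker in row $k$ sends strings only to rows $i\le k-D-1$. So each string visits workers of ranks $1,2,\dots$ in strictly decreasing rows. If $x$ is output by a worker of rank $j$, then $\KS(i|x)<l$ for $j$ different numbers $i$, and therefore $j<b$. In particular, workers of rank $b$ never retire.

We say that a worker \emph{gets stuck on $x$} if it marks $x$ and neither of the two inequalities is ever discovered.

\begin{lemma}\label{lem:stuck}
If $k\le n$ and no worker in row $k$ gets stuck, then
$$\KM(k|n)\le l+\log(D+l+3)+O(1).$$
\end{lemma}

Let us first derive (b). A worker in row $k$ marks at most $2^{k-D}\le2^k/n^3$ strings with $\KS(x)\ge k$, since it either outputs such a string or gets stuck on it. For given $n$ and $k$, the number of workers, over all $l$ with $2^l\le n$, is less than $2n$. So the number of strings marked with $k$, over all $n$ and $l$, is less than
\begin{equation}\label{eq:marks}
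2^k+\sum_{n\ge2}2n\cdot\frac{2^k}{n^3}<2^{k+2}.
\end{equation}
They can be enumerated given $k$, so they all satisfy $\KS(x)\le k+O(1)$. Also, a marked string $x$ determines $n$ and $l$, and then the rank of the worker determines $k$. Hence $\KP(k|x)\le l+O(1)$. If a worker in row $k$ gets stuck on $x$, we have in addition $\KS(x)\ge k$ and $\KS(k|x)\ge l$. In this case $(n,k,l)$ is $O(1)$-realizable.

Now let $l\le\KM(k|n)-\logg n-c$ with $c$ large. Since $\KM(k|n)\le\log n+O(1)$, we have $2^l\le n$, so the construction applies. As $\log(D+l+3)\le\logg n+O(1)$, the inequality of Lemma~\ref{lem:stuck} fails. Therefore some worker in row $k$ gets stuck, and (b) follows.

\begin{proof}[Proof of Lemma~\ref{lem:stuck}]
Call $W(j,k)$ \emph{supplied} if it receives at least $2^{k+1}$ strings. A supplied worker retires or gets stuck. Indeed, it discards fewer than $2^k$ strings and, unless it retires, outputs fewer than $2^k$. By the distribution rule, for $k\ge D$,
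\begin{itemize}
\item $W(1,k)$ is supplied if $k\le n-l-3$;
\item $W(j+1,k)$ is supplied if some $W(j,h)$ with $k\le h-D-2$ retires.
\end{itemize}
For $1\le j<b$, let $h_j$ be the highest row in which a worker of rank $j$ retires, if there is such a row. Put also $h_0=n$ and $h_b=D-1$. We claim that
\begin{equation}\label{eq:near}
k=h_j-d\quad\text{for some } 0\le j\le b \text{ and } 0\le d<D+l+3.
\end{equation}
If $k<D$, take $j=b$. Otherwise take the largest $j<b$ such that $h_j$ is defined and $h_j\ge k$. Then $W(j+1,k)$ does not retire. It does not get stuck either, so it is not supplied. The two statements above now give~\eqref{eq:near}.

Given $n$, $l$, $j$ and $d$, we can enumerate a set with maximum $h_j-d$ by watching the workers retire. Write $j$ in $l+1$ bits and $d$ in $\lceil\log(D+l+3)\rceil$ bits. For fixed $n$ the total length strictly increases with $l$, so it determines $l$. This gives the required pointer.
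\end{proof}

\subsection{The error term is needed}

We prove (c). Fix $c$; the constants in this subsection may depend on it. Let $s$ be a large power of two. By Theorem~\ref{th:main} there is an $s$-bit string $y$ with $\KS(y)\ge s/2-O(1)$ and $\KS(\KS(y)|y)\ge\log s-O(1)$. Let $n$ have binary expansion $1y$, and put
$$m=\KS(n),\qquad k=2s+\lfloor m/2\rfloor.$$
Then $s=\lfloor\log n\rfloor$, $s/3\le m\le2s$, and $\KS(n)\le k\le3s\le n$. Moreover, $\KS(m|n)\ge\logg n-O(1)$. Since $s$ is a power of two, each of $k$ and $m$ determines the other with $O(1)$ bits of advice.

Given $n$, the number $k$ can be approximated from above. If we also have a pointer to $k$, we find $k$ by waiting until the two approximations meet. Hence
$$\KM(k|n)\ge\KS(k|n)-O(1)\ge\logg n-O(1).$$

It remains to compute $k$ from any $n$-bit string $x$ with $|\KS(x)-k|\le c$. By Levin's formula, $\KP(n|k)=\KP(n|m)+O(1)=m+O(1)$. The function
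$$\mu(n'|k')=2^{-k'-c-1}\cdot\#\{z: |z|=n',\ \KS(z)\le k'+c\}$$
is lower semicomputable, and its sum over $n'$ is at most $1$. So the coding theorem gives a constant $e\ge0$ such that at most $2^{k-m+e}$ strings of length $n$ have complexity at most $k+c$.

For $0\le u\le2s$ put $k_u=2s+\lfloor u/2\rfloor$. Let $A_u$ consist of the first $2^{k_u-u+e}$ strings (or all of them, if there are fewer) in an enumeration of the $n$-bit strings of complexity at most $k_u+c$. This set is enumerable given $n$ and $u$, and $x\in A_m$.

Suppose that $x\in A_u$ with $u=m+d$ and $d\ge0$. Given $k$, we can describe $x$ by $n$, $d$, and the number of $x$ in $A_u$. Hence
\begin{align*}
\KP(x|k)&\le m+2\log(d+1)+(k_u-u)+O(1)\\
&=k-d/2+2\log(d+1)+O(1).
\end{align*}
But $\KP(x|k)=k+O(1)$ by Levin's formula, so $d=O(1)$.

Now, given $x$, search for some $u\le2s$ with $\KS(n)\le u$ and $x\in A_u$. Both conditions are enumerable, and $u=m$ satisfies them, so the search ends. As we have seen, it returns $u=m+O(1)$. Therefore $\KS(k|x)=O(1)$, and Theorem~\ref{th:max} is proved.\qed

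\section{The optimal error for length-conditional complexity}\label{sec:conditional}

For $\KS(x|n)$ the error term no longer depends on $n$, but it does not disappear.

\begin{theorem}\label{th:cond}\leavevmode
\begin{enumerate}
\item[(a)] For every $c$ there is $c'$ such that $\KS(\KS(x|n)|x)\le\KM(k|n)+c'$ for all $n$, $k$ and all $n$-bit strings $x$ with $|\KS(x|n)-k|\le c$.
\item[(b)] There is $c$ such that, whenever $k\le n$ and $l+\log(l+1)+c\le\KM(k|n)$, some $n$-bit string $x$ satisfies
$$|\KS(x|n)-k|\le c\quad\text{and}\quad|\KS(\KS(x|n)|x)-l|\le c.$$
\item[(c)] For every $c$ there is $c'$ such that for all large $l$ there are $n$ and $k\le n$ with
$$\KM(k|n)\ge l+\log l-c',$$
while $\KS(\KS(x|n)|x)\le l+c'$ for all $n$-bit strings $x$ with $|\KS(x|n)-k|\le c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Part (a) is proved exactly as in Theorem~\ref{th:max}. For (b), use the workers of Section~\ref{ss:lower} with $\KS(x|n)$ in place of $\KS(x)$, and with $D=2l$. The proof of Lemma~\ref{lem:stuck} is unchanged, and its bound becomes $l+\log(l+1)+O(1)$. Since $n$ is now given, we count the marked strings for each $n$ separately, and~\eqref{eq:marks} is replaced by
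$$2^k+\sum_{l\ge0}2^l\cdot2^{k-2l}<2^{k+2}.$$
So the strings marked with $k$ satisfy $\KS(x|n)\le k+O(1)$. The rest of the argument is the same.
\end{proof}

To prove (c), we take Black's side. He may blacken $O(2^l)$ cells in each column, and he wants to blacken all strings in a row that is missed by $\Omega(l2^l)$ pointers. He attacks a row until a pointer arrives there, and then moves one row down, where the same pointer cannot follow. The difficulty is that strings can move down with him and consume his allowance. If there are few such strings, he disposes of them by giving them short descriptions. If there are many, he gives up and restarts higher.

\subsection{Black's strategy}

Fix $c$ and let $w=2c+1$. \emph{Level} $r$ is the interval $[wr,w(r+1))$, and $k_r=wr+c$ is its midpoint. Let $q>w$ be a constant to be chosen later. For $l\ge q$ put
$$Q=2^q,\qquad m=\lfloor l/q\rfloor,\qquad b=2^{l+1},\qquad n=wm2^b.$$
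Note that $n$ and $q$ determine $l$. The levels $0,\dots,m2^b-1$ are divided into $2^b$ \emph{blocks} of $m$ consecutive levels. Cells are now pairs $(x,r)$, where $|x|=n$ and $r$ is a level.

Black approximates $\KS(x|n)$ from above for all $n$-bit strings $x$. A string \emph{is on level $r$} if its current upper bound belongs to this level. Strings only move down, and fewer than $V_r=2^{w(r+1)}$ strings are ever on level $r$. Black also runs, on input $n$, all pointers of length less than $l+\lfloor\log m\rfloor$. There are fewer than $m2^l$ of them.

\smallskip
\emph{Attacks.} Let $r_1>\dots>r_m$ be the levels of a block. An attack on this block consists of steps $i=1,\dots,m$. At the start of step $i$, all strings blackened in the earlier steps of this attack are declared \emph{rejected for level $r_i$}. During step $i$ Black continues all his computations. Whenever some other string $x$ is on level $r_i$ and the cell $(x,r_i)$ has never been blackened, he blackens it. The step ends as soon as one of the following events occurs, the first one having priority.
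\begin{itemize}
\item The number of cells blackened during this step is at least $Q^{i-m}V_{r_i}$. Then the attack stops and \emph{fails}.
\item Some pointer has current value $k_{r_i}$. Then Black goes to step $i+1$. If $i=m$, the attack \emph{succeeds}.
\end{itemize}

\emph{Phases.} Black maintains an interval $I$ of blocks, which initially contains all $2^b$ blocks. In one phase he attacks the blocks in the upper half of $I$, one by one from bottom to top, until an attack succeeds. If this happens, the phase \emph{succeeds} and $I$ is replaced by its lower half. If all these attacks fail, the phase \emph{fails} and $I$ is replaced by its upper half.

\subsection{Proof of Theorem~\ref{th:cond}(c)}

We need four observations.

\smallskip
\emph{1. Some step never ends, and fewer than $b$ phases are started.} Consider the steps of all successful attacks in chronological order. Their levels strictly decrease, and at the end of each of them some pointer is at the midpoint of its level. Pointers never decrease, so these pointers are all different. Each successful attack thus accounts for $m$ pointers, and fewer than $2^l$ phases succeed.

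An attack that fails at step $i$ blackens at least $Q^{i-m}V_{r_i}$ new cells on level $r_i$. Hence
\begin{equation}\label{eq:fail}
\text{fewer than $Q^{m-i}$ attacks on a given block fail at step $i$.}
\end{equation}
Summing over $i$, we see that fewer than $Q^m\le2^l$ attacks on a given block fail. Every block of the current interval $I$ has been attacked in each of the failed phases. So, as long as $I$ is nonempty, fewer than $2^l$ phases have failed. Thus at most $b-2$ phases are completed, and $I$ never has fewer than four blocks. A phase has finitely many steps, so some step never ends.

\smallskip
\emph{2. Each string is blackened at most once in a phase.} By construction it is blackened at most once in an attack. Later attacks of the same phase take place on higher levels, where this string cannot return.

\smallskip
\emph{3. Few strings are rejected for each level.} Let $r=r_i$ be a level of some block. An attack that reaches step $i$ did not fail at the earlier steps. So the number of strings it rejects for level $r$ is at most
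$$\sum_{u<i}Q^{u-m}V_{r_u}=Q^{i-m}V_r\sum_{d=1}^{i-1}2^{(w-q)d}\le2^{w-q+1}Q^{i-m}V_r.$$
At most one attack on the block does not fail, since such an attack either never ends or removes the block from $I$. By~\eqref{eq:fail}, the number of attacks on the block that reach step $i$ is at most $1+\sum_{u=i}^{m}Q^{m-u}\le3Q^{m-i}$. So the total number of strings rejected for level $r$ is at most
$$3\cdot2^{w-q+1}V_r<2^{wr+2w+3-q}.$$

\smallskip
\emph{4. For a suitable $q$, every string rejected for level $r$ has $\KS(x|n)<wr$.} Given $n$, describe such a string by a self-delimiting code of $q$, followed by its number among the strings rejected for level $r$, written in exactly $wr+2w+3-q$ bits. (If this length is not positive, no string is rejected.) The length determines $r$, and the strategy can be simulated given $n$ and $q$. Hence
$$\KS(x|n)\le wr-q+2\log q+O(1),$$
where the constant depends on $c$ but not on $q$, $l$ or $r$. We fix $q$ so large that the right-hand side is less than $wr$.

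\smallskip
Now let $r$ be the level of the step that never ends, and let $k=k_r$. Then $k<n$. None of the pointers run by Black points to $k$, since otherwise the step would end. Therefore
$$\KM(k|n)\ge l+\lfloor\log m\rfloor\ge l+\log l-O(1).$$
Let $|x|=n$ and $|\KS(x|n)-k|\le c$. Then $x$ eventually stays on level $r$. By observation~4 it is not rejected for this level, so the cell $(x,r)$ is blackened, either during the last step or earlier. By observations~1 and~2, column $x$ has fewer than $b=2^{l+1}$ blackened cells. Given $x$ we can simulate the strategy, so $l+1$ bits suffice to select the cell $(x,r)$ among them. Hence $\KS(k|x)\le l+O(1)$, and $\KS(\KS(x|n)|x)\le l+O(1)$.\qed

\end{document}
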